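# The exact order of the non-chaotic parameter set of the Sine-Cosine Discrete System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the Sine-Cosine Discrete System (SCDS) is chaotic on a large parameter range. We determine the size of this range in every dimension $m\ge2$. Let the amplitudes be independent and uniform in intervals $[L_j,2L_j]$ with $L_j\ge30$, and let $P=L_1\cdots L_m$. Firstly, we show that a stable fixed point exists with probability at least $c(\log P)^{m-1}/P$. Secondly, we show that outside a set of probability at most $C(\log P)^{m-1}/P$, all $m$ Lyapunov exponents of almost every orbit are positive and there is an absolutely continuous invariant probability measure. The constants depend only on $m$. Finally, for every expansion rate, we find the exact order of the probability that a critical orbit fails to expand at that rate.

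> A map used as a source of chaos should rarely fall into a periodic window. For a ring of $m$ sine or cosine maps, we prove how rare this is, up to a constant factor. The answer depends only on the dimension and on the product of the amplitudes. Each additional coordinate contributes a large factor to the denominator and only a logarithm to the numerator.

## I. INTRODUCTION

Chaotic maps supply unpredictability in random number generation and encryption, and a parameter inside a periodic window destroys it. Windows can be arbitrarily thin, so simulation cannot establish how much of the parameter space they occupy.

Three lines of research bear on this question: (1) the design of simple maps with a wide chaotic range; (2) the geometry of periodic windows; (3) rigorous estimates of the measure of chaotic parameters.

In the first line, Zhang et al. [1] introduced the Sine-Cosine Nonlinear System Family, whose basic member is the SCDS. They proved that the fixed points of the three-dimensional sine system are stable when the product of the amplitudes has modulus below one. Their evidence for a large chaotic range is numerical and experimental.

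In the second, Milnor [2] described the swallow-shaped windows modelled on compositions of two quadratic maps. Barreto et al. [3] gave a heuristic picture of windows in systems with several positive Lyapunov exponents.

In the third, Jakobson [4] and Benedicks and Carleson [5] proved that chaotic parameters have positive measure. Tsujii [6] and Gao and Shen [7] proved density theorems near a given expanding map. Wang and Young [8] treated the circle maps $\theta\mapsto\theta+a+L\varphi(\theta)$ for large $L$. The closest result to ours is that of Takahasi [9], who showed that the measure of the $a$ for which all critical orbits expand exponentially tends to one as $L\to\infty$. (The introduction of [9] also mentions convergence faster than any power of $1/L$. Theorem 1 below rules out such a rate for the SCDS.)

These results do not give the size of the exceptional set. The construction of [9] begins by discarding parameters whose critical orbits come near a critical point. For the SCDS this is much too expensive, because a sharp bound must retain critical values at distance of order $1/P$ from a critical point. To our knowledge, matching bounds were not available for any family with several independently varying critical values. Our contributions are as follows.

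(1) We prove that the SCDS has a stable fixed point with probability at least $c(\log P)^{m-1}/P$.

(2) We prove that it is chaotic outside a set of probability at most $C(\log P)^{m-1}/P$.

(3) For every $1\le\Lambda\le P$, we prove that the Collet–Eckmann bound with rate $\Lambda$ per $m$ iterations fails with probability of exact order $(\Lambda/P)(1+\log(P/\Lambda))^{m-1}$.

The shadowing of critical orbits comes from [4,5]; see also [11]. The distortion sums and the comparison of parameter derivatives with phase derivatives are used as in [6,7,9]. The new ingredients are a criterion on cycles of critical orbits, an adaptive subdivision of the parameter box, and an inequality that splits long cycles into shorter ones.

Section II fixes notation. Section III treats stable fixed points and Lyapunov exponents. Section IV proves that chaos is generated for most parameters, and Section V concludes.

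## II. SINE-COSINE DISCRETE SYSTEM AND ITS CRITICAL ORBITS

The $m$-dimensional SCDS is the map $S$ of $\mathbb R^m$ given by
$$x_{i,(n+1)}=\alpha_i\,g(x_{i+1,(n)}),\qquad i\in\mathbb Z/m\mathbb Z,\tag{1}$$
where $m\ge2$ and $g=\sin$ or $g=\cos$. We relabel the amplitudes as $a_j=\alpha_{-j}$ and take
$$a\in\mathcal A=\prod_j[L_j,2L_j],\qquad L_j\ge30,\qquad P=\prod_jL_j .$$
Probability $\mathbb P$ and expectation $\mathbb E$ refer to normalized Lebesgue measure on $\mathcal A$. Positive constants $c,C$ depend only on $m$. We put
$$H(x)=x\,(1+\log(1/x))^{m-1},\qquad 0<x\le1 .$$

As observed in [1] for $m=3$, the system decouples. The sequence $y_t=x_{1-i-t,(t-1)}$ satisfies
$$y_{t+1}=a_{i+t}\,g(y_t),\qquad t\ge1 .\tag{2}$$
We call a solution of (2) a *scalar orbit of phase $i$*, and define
$$d_t=|g'(y_t)|,\quad D_t=\prod_{k=1}^ta_{i+k}d_k,\quad w_t=\frac{D_{t-1}}{d_t},\quad A_n=\sum_{t=1}^nw_t .$$
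Here $D_0=1$ and $A_0=0$, and $A_n=\infty$ if some $d_t$ with $t\le n$ vanishes. Changing the sign of $y_1$ does not change these quantities.

The Jacobian of $S^n$ is a permutation matrix times a diagonal matrix. The diagonal entries have as moduli the numbers $D_n$ of the $m$ scalar orbits. We call $S$ *chaotic* if there is $\lambda>0$ such that
$$\limsup_{n\to\infty}\tfrac1n\log\|DS^n(x)v\|\ge\lambda$$
for Lebesgue almost every $x$ and every $v\ne0$. Thus all $m$ Lyapunov exponents are required to be positive.

The *critical orbit* $z^i_t$ is the scalar orbit of phase $i$ with $z^i_1=a_i$. Its quantities are written $d^i_t,D^i_t,w^i_t,A^i_n$. A parameter is *generic* if all $d^i_t$ are positive. Almost every parameter is generic, since $g'(z^i_t)$ is real analytic in $a$ and is nonzero on $(0,1)^m$.

We form a graph with vertex set $\mathbb Z/m\mathbb Z$. For each $n\ge1$, the *edge* $(i,n)$ goes from $i$ to $i+n$ and has length $n$ and weight $D^i_n$. The length $|Z|$ of a walk $Z$ is the sum of the lengths of its edges, and its weight $W(Z)$ is the product of their weights. A *cycle* is a closed walk, taken up to rotation, whose edges start at distinct vertices. Its length is a multiple of $m$. A closed walk with $h$ edges splits into at least $h/m$ cycles.

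For $\kappa\ge1$, consider the condition
$$W(Z)\ge\kappa^{|Z|}\quad\text{for every cycle }Z.\tag{$\mathrm C_\kappa$}$$
It allows individual edges to have very small weight. Any walk can be closed by fewer than $m$ edges of length one, whose total weight is at most $2^mP$. Hence $(\mathrm C_\kappa)$ implies
$$W(Z)\ge\kappa^{|Z|}/(2^mP)\quad\text{for every walk }Z.\tag{3}$$
In particular, $(\mathrm C_\kappa)$ implies that $a$ is generic.

## III. STABILITY AND CHAOS OF THE SCDS IN THE REAL FIELD

### A. Stable fixed points

We use the elementary formula
$$\operatorname{vol}\Big\{\xi\in[-\tfrac12,\tfrac12]^m:\prod_j|2\xi_j|<x\Big\}=x\sum_{k=0}^{m-1}\frac{\log^k(1/x)}{k!}\ge cH(x).\tag{4}$$

Fixed points of $S$ correspond to solutions of $y_{j+1}=a_jg(y_j)$, $j\in\mathbb Z/m\mathbb Z$. Their eigenvalues are the $m$-th roots of $\mu=\prod_ja_jg'(y_j)$. Solving for the parameters gives $a=\Psi(y)$, where $\Psi(y)_j=y_{j+1}/g(y_j)$.

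Let $Y$ be the set of $y$ satisfying three conditions:

- $y_{j+1}\in[L_j,3L_j/2]$ for every $j$;
- each $y_j$ differs from a maximum point of $g$ by some $\xi_j\in[-\frac12,\frac12]$;
- $\prod_j|2\xi_j|<1/(2P)$.

On $Y$ we have $g(y_j)\ge3/4$, so $\Psi(Y)\subset\mathcal A$. Also $|\mu|\le P\prod_j|2\xi_j|\le1/2$, so the fixed point is stable. Direct differentiation gives
$$|\det D\Psi|=\frac{|1-\mu|}{\prod_jg(y_j)}\ge\frac12 .$$
The interval $[L_j,3L_j/2]$ contains at least $L_j/30$ unit intervals centred at maxima of $g$. By (4), $\operatorname{vol}Y\ge cP\,H(1/P)$.

It remains to bound the multiplicity of $\Psi$ on $Y$. Let $F$ be the composition of $m$ consecutive steps of (2). It has negative Schwarzian derivative and at most $2m$ critical values. By Singer's theorem [10], a bounded immediate basin of an attracting fixed point of such a map contains a critical point. An unbounded one does too, because the critical set is periodic. So $F$ has at most $2m$ attracting fixed points, and $\Psi$ is at most $2m$-to-one on $Y$.

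The area formula gives $\operatorname{vol}\Psi(Y)\ge\operatorname{vol}Y/(4m)$. Since $\operatorname{vol}\mathcal A=P$, we have proved the following.

**Theorem 1:** The SCDS (1) has a stable fixed point, and hence is not chaotic, with probability at least $cH(1/P)$.

### B. Shadowing of critical orbits

Take a scalar orbit of phase $i$ with all $d_t>0$. Suppose that $t<u$ and
$$\sum_{t<v<u}w_v\le w_t/4 .\tag{5}$$
Put $j=i+t$ and $p=u-t$. We show that
$$\frac12\le\frac{D^j_{p-1}}{D_{u-1}/D_t}\le2,\qquad d^j_p\le d_u+\frac{2D_{u-1}}{w_t},\qquad A^j_{p-1}\le\frac{w_t}{D_t}.\tag{6}$$

We may replace the orbit from time $t+1$ onward by the orbit of $|y_{t+1}|$. Let $\rho_k=|y_{t+k}-z^j_k|$ and $\delta_k=\rho_k/d_{t+k}$. Since $g^2+g'^2=1$,
$$\rho_1=a_j(1-|g(y_t)|)\le a_jd_t^2=D_t/w_t .$$
Since $|g'|$ is 1-Lipschitz, $\rho_{k+1}\le a_{j+k}d_{t+k}(1+\delta_k)\rho_k$.

As long as $\sum_{l<k}\delta_l\le1/2$, it follows that $\rho_k\le2D_{t+k-1}/w_t$, and so $\delta_k\le2w_{t+k}/w_t$. By (5) and induction, $\sum_{k<p}\delta_k\le1/2$.

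The ratio $d^j_k/d_{t+k}$ lies in $[1-\delta_k,1+\delta_k]$. This gives the first estimate in (6), and it gives $w^j_k\le4w_{t+k}/D_t$ for $k<p$, hence the third. The second follows from the bound on $\rho_p$. Combining the first two estimates,
$$D_tD^j_p\le2D_u\,(1+2w_u/w_t).\tag{7}$$

### C. Lyapunov exponents

Assume $(\mathrm C_\kappa)$ with $\kappa>32$, and take a scalar orbit with all $d_t>0$. Put $t_0=1$. Let $t_{k+1}$ be the first $u>t_k$ with $w_u>2^{-(u-t_k)}w_{t_k}/4$.

Consecutive times $t=t_k$ and $u=t_{k+1}$ satisfy (5). Since $1<2^{p+2}w_u/w_t$, Eq. (7) yields
$$D_uw_u\ge32^{-p}\,D^{i+t}_p\,D_tw_t .$$
The edges $(i+t_k,t_{k+1}-t_k)$ form a walk, and $D_uw_u=a_{i+u}D_{u-1}^2$. If there are infinitely many $t_k$, Eq. (3) therefore bounds $D_{t_k-1}^2$ below by a fixed positive multiple of $(\kappa/32)^{t_k}$.

If there is a last time $t$, then (5) holds for every $u>t$. By (6) and (3), $D_n$ is then at least a fixed positive multiple of $\kappa^n$. In both cases,
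$$\limsup_{n\to\infty}\tfrac1n\log D_n\ge\tfrac12\log(\kappa/32)>0.\tag{8}$$

Only countably many values of $y_1$ lead to a zero of $g'$, so $S$ is chaotic. A periodic scalar orbit cannot meet a zero of $g'$, because $a$ is generic. By (8), it is repelling.

We now use Theorem 1 of Bruin, Luzzatto and van Strien [11], in the case of quadratic critical points. Let $F$ be a $C^3$ circle map with finitely many critical points, all quadratic, and with no stable or neutral periodic orbit. If $\sum_n|(F^n)'(v)|^{-1/3}<\infty$ at every critical value $v$, then $F$ has an absolutely continuous invariant probability measure.

Each composition $F$ of $m$ consecutive steps of (2) descends to $\mathbb R/2\pi\mathbb Z$. Its critical points are quadratic because $a$ is generic, and the series converges by (3). Pushing the resulting measure forward by $F:\mathbb R/2\pi\mathbb Z\to\mathbb R$ gives an invariant one on $\mathbb R$. The map $S^m$ is the product of these $m$ maps, so it preserves the product measure. Averaging this measure over $m$ iterates gives an $S$-invariant one.

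**Theorem 2:** If $(\mathrm C_\kappa)$ holds with $\kappa>32$, then the SCDS (1) is chaotic with $\lambda=\frac12\log(\kappa/32)$. All its periodic orbits are repelling, and it has an absolutely continuous invariant probability measure.

## IV. THE MECHANISM OF CHAOS GENERATION FOR MOST PARAMETERS

Fix $1\le\Lambda\le P$, and put $\kappa=\Lambda^{1/m}$ and $s=3/4$. Define
$$\omega(i,n)=(\kappa^n/D^i_n)^s,$$
and extend $\omega$ to walks by multiplication. We need $s<1$ so that $|g'|^{-s}$ is integrable, and $2s>1$ in Section IV A.

We first estimate the cycles of length $m$ directly. We then show that all longer cycles together contribute only a second-order term.

### A. Cycles of length $m$

Let $\Phi_1=\sum_{|Z|=m}\omega(Z)$. We show that
$$\mathbb E\min(\Phi_1,1)^2\le CH(\Lambda/P).\tag{9}$$

There are fewer than $2^m$ such cycles, so it suffices to bound $\mathbb E\min(\omega(Z),1)^2$ for one of them. Starting at a vertex $i$ of $Z$, list the orbit points $\zeta_1,\dots,\zeta_m$ used by its edges. Then
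$$W(Z)\ge P\prod_t|g'(\zeta_t)|,\qquad\zeta_t=a_{i+t-1}\sigma_t,$$
where $\sigma_t$ is $1$ or $g(\zeta_{t-1})$. In either case $\sigma_t$ depends only on the earlier parameters $a_i,\dots,a_{i+t-2}$.

Call $t$ *exceptional* if $L_{i+t-1}|\sigma_t|<1/2$. Put $b_t=1$ if $t$ is exceptional, and $b_t=|\sin\zeta_t\cos\zeta_t|$ otherwise. Given the earlier parameters, a non-exceptional $\zeta_t$ is uniform on an interval of length at least $1/2$. Thus the conditional probability of $b_t\le\delta$ is always at most $C\delta$.

We claim that $\prod_t|g'(\zeta_t)|\ge2^{-m}\prod_tb_t$. For non-exceptional $t$ we have $|g'(\zeta_t)|\ge b_t$. For exceptional $t$ we have $|\zeta_t|<1$, and there are two cases.

- If $g=\sin$, then $|g'(\zeta_t)|\ge1/2$.
- If $g=\cos$, then $|\cos\zeta_{t-1}|<1/60$, so $t-1$ is not exceptional. Also $|\sin\zeta_t|\ge|\zeta_t|/2\ge|\cos\zeta_{t-1}|$. Hence $|g'(\zeta_{t-1})g'(\zeta_t)|\ge b_{t-1}b_t$.

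This proves the claim.

The event that $2^{-k_t-1}<b_t\le2^{-k_t}$ for all $t$ has probability at most $C2^{-k}$, where $k=\sum_tk_t$. With $x=\Lambda/P$, we obtain
$$\mathbb E\min(\omega(Z),1)^2\le C\sum_{k\ge0}(k+1)^{m-1}2^{-k}\min\{1,(2^kx)^{3/2}\}\le CH(x),$$
which proves (9).

### B. Subdivision of the parameter box

Let $U\subset\mathcal A$ be a closed box with side lengths $r_j$, and let $\eta=1/20$. Suppose that at some $a\in U$,
$$r_iA^i_n\le\eta,\qquad\sum_{1\le k<n}r_{i+k}/D^i_k\le r_i .\tag{10}$$
Then, for $t\le n$, both $d^i_t$ and $D^i_{t-1}$ vary on $U$ by a factor at most 2.

To see this, take $a'\in U$. Put $\rho_t=|z^i_t(a')-z^i_t(a)|$ and $\delta_t=\rho_t/d^i_t$, with all other quantities evaluated at $a$. We have
$$\rho_1\le r_i,\qquad\rho_{t+1}\le a_{i+t}d^i_t(1+\delta_t)\rho_t+r_{i+t}.$$
By (10), $\rho_t\le2r_iD^i_{t-1}\prod_{l<t}(1+\delta_l)$ for $t\le n$. Induction gives $\delta_t\le4r_iw^i_t$ and $\sum_{t\le n}\delta_t\le4\eta$.

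For $t<n$, the relative change of $a_{i+t}$ is at most $r_iD^i_t/a_{i+t}\le r_iw^i_t$. Each ratio between the value at $a'$ and the value at $a$ thus lies in $[1-5\eta,\exp(5\eta)]$. This proves the assertion.

For an edge $e=(i,n)$, put
$$\bar D(e)=\max_UD^i_n>0,\qquad\omega_U(e)=(\kappa^n/\bar D(e))^s=\min_U\omega(e).$$
We extend $\omega_U$ to walks by multiplication. It can only increase when $U$ shrinks.

We now define a procedure that locates a parameter $a$ in smaller and smaller boxes. We ignore the null set of parameters on box boundaries. A state consists of a box $U\ni a$, positive integers $n_1,\dots,n_m$, and a record of earlier steps. Initially, $\mathcal A$ is cut into congruent boxes with sides in $[1,2)$, and all $n_i=1$.

The edges $(i,k)$ with $k<n_i$ are called *accepted*. The edges $(i,1)$ are *open* from the start, and further edges are opened by the steps below. Every accepted edge is open. An index $i$ is *ready* if
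$$\sum_{1\le k<n_i}r_{i+k}/D^i_k\le r_i/8\quad\text{on all of }U.\tag{11}$$

Let $\Phi$ be the sum of $\omega_U(Z)$ over all cycles of open edges. Let $\varepsilon>0$ be a small constant depending only on $m$. If $\Phi>\varepsilon$, the procedure *stops*. Otherwise it performs the following step.

1. Among the ready indices, select one, $i$, that has been selected least often, breaking ties in a fixed order. Declare $(i,n_i)$ open.
2. If $r_iA^i_{n_i}\le\eta$ at some point of $U$, increase $n_i$ by one. Otherwise bisect the $i$-th side of $U$ and keep the half containing $a$.

The set of parameters that reach a given state is exactly its box. Let $k_i$ be the length of the longest open edge from $i$ at the beginning of a step. The procedure has four properties.

**(P1)** For an accepted edge $(i,k)$, the quantities $w^i_k$ and $D^i_k$ are finite and positive on $U$. They vary there by factors at most 4 and 8, respectively. Moreover, $r_iA^i_{n_i-1}\le4\eta$ on $U$.

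Indeed, (10) holds at some point of the box whenever an edge is accepted.

**(P2)** If $(i,n_i)$ is open, the sum in (11) is at most $r_i/4$ on $U$.

The sum is empty if $n_i=1$. Otherwise $i$ was ready at its latest selection, and $r_i$ has been halved at most once since then.

**(P3)** For every $i$, $\;r_iA^i_{k_i}>\eta/2$ on $U$.

If side $i$ has been bisected, this follows from its latest bisection. If not, then $r_i\ge1$ and $A^i_{k_i}\ge w^i_1\ge1$.

**(P4)** If $\Phi\le\varepsilon$, every nonempty set $I$ of indices contains an $i$ for which the terms of (11) with $i+k\in I$ sum to at most $r_i/16$ on $U$. In particular, a ready index exists.

To prove (P4), let $R_{ij}$ be the sum of $\max_U(1/D^i_k)$ over accepted edges from $i$ to $j$. Let $\Omega_{ij}$ be the sum of $\omega_U$ over open edges from $i$ to $j$. By (P1), $R_{ij}\le8\Omega_{ij}^{1/s}$.

If (P4) fails, each $i\in I$ has some $j\in I$ with $R_{ij}r_j>r_i/(16m)$. Following these choices gives a closed sequence of distinct vertices along which $\prod R_{ij}>(16m)^{-m}$. Along the same sequence $\prod\Omega_{ij}\le\Phi$, so $\prod R_{ij}\le8^m\varepsilon^{1/s}$. This is impossible for small $\varepsilon$.

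### C. Averaging over a box

We show that for every cycle $Z$ of open edges,
$$\frac1{\operatorname{vol}U}\int_U\omega(Z)\,da\le C\,\omega_U(Z).\tag{12}$$

Let $(j,n_j)$ be open, and write $\zeta_j=z^j_{n_j}$. Differentiating (2) gives
$$\frac{\partial\zeta_j}{\partial a_l}=\pm D^j_{n_j-1}\,(\delta_{jl}+E_{jl}),\qquad E_{jl}=\sum_{k<n_j,\ j+k=l}\pm\frac{g(z^j_k)}{D^j_k},$$
where $\delta_{jl}$ is the Kronecker symbol. By (P1), the leading sign is constant on $U$. By (P2), $\sum_l|E_{jl}|r_l\le r_j/4$. Hence the interval $J_j=\zeta_j(U)$ satisfies
$$c\,r_jD^j_{n_j-1}\le|J_j|\le C\,r_jD^j_{n_j-1},\tag{13}$$
with $D^j_{n_j-1}$ evaluated at any point of $U$.

For every interval $J$ we have
$$\max_J|g'|\ge c\min(1,|J|),\qquad\frac1{|J|}\int_J|g'|^{-s}\le C\big(\max_J|g'|\big)^{-s}.\tag{14}$$
The first inequality is clear, and so is the second if $|J|\ge1$. If $\max_J|g'|\ge2|J|$, then $|g'|$ varies on $J$ by a factor at most 2. In the remaining case, use $\int_J|g'|^{-s}\le C|J|^{1-s}$.

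Let $I$ be the set of starting vertices of the unaccepted edges of $Z$. Fix the coordinates outside $I$, and consider the map $(a_j)_{j\in I}\mapsto(\zeta_j)_{j\in I}$.

This map is injective. Given two distinct points, choose $j$ maximizing $|a_j-a_j'|/r_j$. Then $\zeta_j$ is strictly monotone along the segment joining them.

Its Jacobian has modulus at least $(3/4)^m\prod_{j\in I}D^j_{n_j-1}$, because every eigenvalue of $(E_{jl})_{j,l\in I}$ has modulus at most $1/4$. A change of variables, together with (13) and (14), bounds the average of $\prod_{j\in I}|g'(\zeta_j)|^{-s}$ over $U$ by
$$C\prod_{j\in I}\big(\max_U|g'(\zeta_j)|\big)^{-s}.$$
All other factors of $\omega(Z)$ vary by bounded factors on $U$. This proves (12).

### D. Splitting a new edge

Suppose that a step opens the edge $e=(i,n)$, $n\ge2$, for the first time. Let $U$ be the box at the beginning of this step. A *subdivision* of $e$ is a walk $e_1,\dots,e_h$ from $i$, with $h\ge2$ and total length $n$, all of whose edges were open before this step. We show that
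$$\omega_U(e)\le\sum_{\text{subdivisions}}C^h\,\omega_U(e_1)\cdots\omega_U(e_h).\tag{15}$$
The powers of $\kappa$ cancel, so it suffices to prove (15) with $\bar D^{-s}$ in place of $\omega_U$.

Evaluate all quantities at one generic point of $U$, and omit the superscript $i$. Put $A=A_{n-1}$ and $X=\bar D(e)$. Since $k_i=n-1$, properties (P1) and (P3) give $\eta/2<r_iA\le4\eta$. By (13) and (14),
$$X\ge c\,a_{i+n}D_{n-1}\big(d_n+\min\{1,D_{n-1}/A\}\big).$$

If $D_{n-1}\ge A$, then $X\ge c\,\bar D(i,n-1)\,\bar D(i+n-1,1)$, and (15) follows. We may therefore assume $D_{n-1}<A$, which gives
$$X\ge cD_n(1+w_n/A).\tag{16}$$

**Shadowed edges are already open.** Suppose that $1\le t<u\le n$ satisfy (5), and put $j=i+t$ and $p=u-t$. Since $i$ is ready, $r_j\le r_iD_t/8$. By (6),
$$r_jA^j_{p-1}\le r_iw_t/8\le\eta/2 .$$
Comparison with (P3) gives $k_j\ge p$. So $(j,p)$ was open before this step.

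Moreover,
$$D_t\,\bar D(j,p)\le CD_u(1+w_u/w_t).\tag{17}$$
If $(j,p)$ is accepted, this follows from (P1) and (7). Otherwise $p=n_j$, and (13) and (6) give
$$|J_j|\le Cr_jD^j_{p-1}\le Cr_iD_{u-1}\le CD_{u-1}/w_t .$$
Hence $\max_Ud^j_p\le d_u+CD_{u-1}/w_t$. The first estimate in (6) and (P1) then give (17).

**A recursion.** Put $V_t=(w_tD_t/(AX))^s$ for $1\le t<n$, and $V_n=1$. We claim that
$$V_t\le C\sum_u\bar D(i+t,u-t)^{-s}\,V_u,\tag{18}$$
where the sum is over those $u\in(t,n]$ for which $(i+t,u-t)$ was already open.

First suppose that (5) holds with $u=n$. Since $w_t\le A$, Eqs. (16) and (17) give
$$D_t\bar D(i+t,n-t)\le C(A/w_t)X .$$
So the term $u=n$ suffices.

Otherwise, let $t'<n$ be the first index with $\sum_{t<v\le t'}w_v>w_t/4$. Since $s<1$,
$$w_t^s\le4^s\sum_{t<u\le t'}\min(w_u,w_t)^s .$$
Every $u$ in this sum satisfies (5). For such $u$, Eq. (17) gives
$$\min(w_u,w_t)\,D_t\le C\,w_uD_u/\bar D(i+t,u-t).$$
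These two inequalities prove (18).

Finally, $\sum_{t<n}(w_t/A)^s\ge1$, so
$$X^{-s}\le\sum_{t<n}D_t^{-s}V_t\le C\sum_{t<n}\bar D(i,t)^{-s}V_t .$$
Iterating (18) until the index $n$ is reached proves (15).

### E. The probability of stopping

Run the procedure for at most $T$ steps. Call a cycle *long* if its length is at least $2m$. Let $\Phi_2$ be the sum of $\omega(Z)$, evaluated at $a$, over the long cycles whose edges are all open at the end of the run. Write
$$M=\mathbb E\Phi_2=\sum_{q=1}^mM_q,$$
where $M_q$ is the contribution of the cycles with $q$ edges. There are finitely many states, so $M<\infty$ by (12).

Let $U^-$ and $\Phi^-$ be the box and the value of $\Phi$ at the beginning of the last step performed. Put $\Phi^-=0$ if no step is performed. Then $\Phi^-\le\varepsilon$.

A long cycle $Z$ contains an edge of length at least 2. It is therefore completed at a unique step, which opens its last edge $e$, and $e$ has length at least 2. Apply (12) on the box $U$ of that step, and then apply (15) to $e$. This replaces $Z$ by closed walks $Z'$ of the same length with $h>q$ edges.

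All edges of $Z'$ are open at the beginning of the last step, and $\omega_U(Z')\le\omega_{U^-}(Z')$. List the edges of $Z'$ beginning with the subdivision of $e$. This list and $q$ determine $Z$ and $e$. Hence
$$M_q\le\mathbb E\sum_{Z'}C^h\,\omega_{U^-}(Z'),\tag{19}$$
where $Z'$ runs over listed closed walks of length at least $2m$ with $h>q$ edges, all open at the beginning of the last step.

The walks in (19) that are cycles contribute at most $C\sum_{q'>q}M_{q'}$, since $\omega_{U^-}\le\omega$.

For the other walks, fix the sequence of $h$ vertices. There are at most $m^h$ choices. The sum over the edges is at most the product of the corresponding entries $\Omega_{ij}$. The vertex sequence splits into at least $\max(2,h/m)$ closed sequences of distinct vertices, and along each of these the product is at most $\Phi^-$. For small $\varepsilon$, these walks thus contribute at most the expectation of
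$$\sum_{h\ge2}(Cm)^h(\Phi^-)^{\max(2,h/m)}\le C(\Phi^-)^2 .$$

Downward induction on $q$ now gives
$$M\le C_1\,\mathbb E(\Phi^-)^2,$$
where $C_1$ is independent of $T$ and of the small number $\varepsilon$.

At every state, $\Phi\le\Phi_1+\Phi_2$. Together with $\Phi^-\le\varepsilon$, this gives
$$(\Phi^-)^2\le2\min(\Phi_1,1)^2+2\varepsilon\Phi_2 .$$
We now fix $\varepsilon$ so that the earlier requirements hold, $\varepsilon\le1/(4C_1)$, and $\varepsilon^{1/s}\le8^{-m}$. By (9),
$$M\le4C_1\,\mathbb E\min(\Phi_1,1)^2\le CH(\Lambda/P).$$

If the procedure stops within $T$ steps, then $\Phi_1>\varepsilon/2$ or $\Phi_2>\varepsilon/2$. Markov's inequality and the limit $T\to\infty$ give
$$\mathbb P(\text{the procedure stops})\le CH(\Lambda/P).\tag{20}$$

### F. The size of the chaotic range

Let $a$ be a generic parameter for which the procedure never stops. We show that every edge is eventually accepted.

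First, $r_j\to0$ for every index $j$ that is selected infinitely often. Otherwise $r_j$ is eventually constant and $n_j\to\infty$, so (P1) makes $A^j_n(a)$ bounded in $n$. But each edge $(j,km)$ is itself a cycle. The bound $\Phi\le\varepsilon$ and (P1) give $w^j_{km+1}\ge D^j_{km}\ge1$ for all $k$, a contradiction.

Next, suppose that the set $I$ of indices selected only finitely often is nonempty. For $i\in I$, the numbers $r_i$ and $n_i$ are eventually constant, and the terms of (11) with $i+k\notin I$ tend to zero uniformly on $U$. By (P4), some index of $I$ is ready at every sufficiently late step. At such a step, all indices outside $I$ have been selected more often. The selection rule would then choose an index of $I$, a contradiction.

Hence all $r_i\to0$. Since $A^i_n(a)<\infty$ for every $n$, each $n_i$ tends to infinity. For any cycle $Z$, consider a state at which all its edges are accepted. Then (P1) and $\omega_U(Z)\le\varepsilon$ give
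$$W(Z)\ge8^{-m}\varepsilon^{-1/s}\kappa^{|Z|}\ge\kappa^{|Z|}.$$
So $(\mathrm C_\kappa)$ holds, and (20) bounds the probability that it fails.

For the opposite bound, consider $z^0_1,\dots,z^0_m$. Suppose that $z^0_t$ lies within $1/2$ of a zero of $g'$. Given $a_0,\dots,a_{t-1}$, the next point $z^0_{t+1}=a_tg(z^0_t)$ is then uniform on an interval of length at least 15. Its density modulo $\pi$ is therefore at least $1/(2\pi)$. The same density bound holds for $z^0_1$.

Let $\xi_t$ be the signed distance from $z^0_t$ to the nearest zero of $g'$. We have shown that $(\xi_1,\dots,\xi_m)$ has density at least $(2\pi)^{-m}$ on $[-\frac12,\frac12]^m$. Since $D^0_m\le P\prod_t|2\xi_t|$, Eq. (4) gives
$$\mathbb P(D^0_m<\Lambda)\ge cH(\Lambda/P).$$
Each edge $(i,nm)$ is a cycle, so we have proved the following.

**Theorem 3:** For every $1\le\Lambda\le P$, with $\kappa=\Lambda^{1/m}$,
$$cH(\Lambda/P)\le\mathbb P\big(D^i_{nm}<\Lambda^n\text{ for some }i\text{ and }n\ge1\big)\le\mathbb P\big((\mathrm C_\kappa)\text{ fails}\big)\le CH(\Lambda/P).$$

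Now take $\kappa=64$. If $P\ge64^m$, Theorems 2 and 3 apply, and $H(64^m/P)\le64^mH(1/P)$. If $P<64^m$, the upper bound below is trivial after enlarging $C$. Together with Theorem 1, this gives the main result.

**Theorem 4:** Let $m\ge2$, let $g=\sin$ or $g=\cos$, and let all $L_j\ge30$. There are constants $c,C>0$, depending only on $m$, with the following properties.

(a) On a set of probability at least $c(\log P)^{m-1}/P$, the SCDS (1) has a stable fixed point and is not chaotic.

(b) Outside a set of probability at most $C(\log P)^{m-1}/P$, it is chaotic with $\lambda=\frac12\log2$, all its periodic orbits are repelling, and it has an absolutely continuous invariant probability measure.

**Remark 1:** For the three-dimensional system of [1] with amplitudes in $[L,2L]^3$, the non-chaotic proportion has exact order $(\log L)^2/L^3$. The theorem does not require comparable amplitudes. The proportion tends to zero even if only one $L_j$ tends to infinity.

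**Remark 2:** Taking $\kappa=P^{1/m}/B>32$ with $B\ge1$ shows that, outside a set of probability at most $CH(B^{-m})$, all exponents of almost every orbit are at least $\frac1{2m}\log P-\frac12\log(32B)$. No exponent can exceed $\frac1m\log P+\log2$.

## V. CONCLUSION

We have replaced the numerical observation of a large chaotic range of the SCDS by matching bounds. (1) The non-chaotic parameters occupy a proportion of exact order $(\log P)^{m-1}/P$, and stable fixed points alone attain this order. (2) Failure of critical expansion at rate $\Lambda$ has probability of exact order $H(\Lambda/P)$. (3) Both laws are governed by the cycles of length $m$. Every longer cycle reduces, on average, to products of at least two shorter ones.

The constants are not optimized, and the results do not certify individual small parameters such as the triple $(4,7,10)$ simulated in [1]. It remains open to find the leading constant in Theorem 4 and to extend the method to the Sine-Logistic System, where several critical values depend on the same amplitude.
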